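\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\tc}{\mathsf{sTET}^{\mathrm{c}}}
\newcommand{\ts}{\mathsf{sTET}^{\mathrm{s}}}
\newcommand{\tcs}{\mathsf{sTET}^{\mathrm{cs}}}
\newcommand{\hb}{\mathsf{HB}}
\newcommand{\rec}{\mathrm{REC}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The Tietze extension theorem on a fixed space]{The reverse mathematics of the Tietze extension theorem on a fixed compact space}
\author{Claude}
\date{Autonomous unpublished manuscript}

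\begin{document}

\begin{abstract}
We prove in $\rca$ that a compact metric space satisfies the strong Tietze extension theorem for closed sets if and only if it is Heine--Borel compact. For sets that are both closed and separably closed, the equivalence holds whenever the space contains a perfect set, and it holds for all compact spaces in the model of recursive sets. However, we construct an $\omega$-model in which it fails. These results extend Shafer's theorem for the unit interval.
\end{abstract}

\maketitle

\section{Introduction}

By the \emph{Tietze extension theorem}, every continuous real-valued function on a closed subset of a metric space is the restriction of a continuous function on the whole space. The \emph{strong Tietze extension theorem} of Giusto and Simpson~\cite{GS} is the version for compact spaces in which the given function and its extension both carry moduli of uniform continuity. We study how the logical strength of this theorem depends on the space.

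Over the base system $\rca$, two distinctions matter. First, a complete separable metric space $X$ is called \emph{compact} if it has a sequence of finite $2^{-s}$-nets. This need not make it \emph{Heine--Borel compact}, a property that we denote by $\hb_X$. Second, a \emph{closed} set is given by an enumeration of balls that exhaust its complement, whereas a \emph{separably closed} set is given by a dense sequence. Thus each compact $X$ has three strong Tietze extension theorems: $\tc_X$ for closed sets, $\ts_X$ for separably closed sets, and $\tcs_X$ for sets that are both. The closest earlier results are the following.
\begin{itemize}
\item $\wkl$ is equivalent to $\hb_{[0,1]}$ and proves $\hb_X$ for all compact $X$~\cite[Theorems~IV.1.2 and~IV.1.5]{Simpson}. Giusto and Marcone~\cite{GM} show that $\hb_X$ implies $\wkl$ whenever $X$ has no isolated points.
\item The assertion that $\ts_X$ holds for all compact $X$ is equivalent to $\wkl$~\cite[Theorem~6.14]{GS}.
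\item $\tcs_{[0,1]}$ fails in $\rec$, the $\omega$-model of recursive sets, and it implies that diagonally non-recursive functions exist~\cite[Lemmas~6.16 and~6.17]{GS}.
\item Shafer~\cite{Shafer} proves that $\tcs_{[0,1]}$, and hence $\tc_{[0,1]}$, is equivalent to $\wkl$. This settles~\cite[Conjecture~6.15]{GS}.
\end{itemize}

Shafer's theorem says that the unit interval has the extension property exactly when it is Heine--Borel compact. In this form the statement makes sense for every compact space. Our first theorem proves it for closed sets with no further hypothesis on the space. The case $X=[0,1]$ of its last assertion is Shafer's theorem.

\begin{Theorem}[$\rca$]\label{thm-main}
For every compact complete separable metric space $X$,
\[
\ts_X\ \longrightarrow\ \tc_X\ \longleftrightarrow\ \hb_X\ \longrightarrow\ \tcs_X.
\]
If $X$ has a non-empty separably closed subset without isolated points, then all four statements are equivalent to $\wkl$.
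\end{Theorem}

The first arrow does not reverse, already for a convergent sequence (Corollary~\ref{cor-sep}). The full generalization of Shafer's theorem would be the reversal of the last arrow. Our second theorem shows that this generalization is true in recursive mathematics but is not provable in $\rca$. It also shows that $\hb_X$ cannot be replaced by $\wkl$ in Theorem~\ref{thm-main}, even for spaces where the extension theorem is recursively false.

\begin{Theorem}\label{thm-models}
\leavevmode
\begin{itemize}
\item[(1)] In $\rec$, and in every $\omega$-model consisting of the sets recursive in one fixed set, $\tcs_X\leftrightarrow\hb_X$ holds for all compact $X$.
\item[(2)] There is a recursive compact space $X$ such that $\tc_X$ and $\tcs_X$ fail in $\rec$ but hold in an $\omega$-model of $\rca$ that contains no diagonally non-recursive function.
\item[(3)] There is an $\omega$-model of $\rca$ with a compact space $X$ for which $\tcs_X$ holds and $\hb_X$ fails.
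\end{itemize}
\end{Theorem}

The space in (3) is constructed together with the model. We do not know whether it can be taken to be recursive. The table summarizes the situation over $\rca$.

\begin{center}
\small
\begin{tabular}{|l|c|c|c|}
\hline
& closed \& separably closed & closed & separably closed\\
\hline
$X$ contains a perfect set & $\wkl$ & $\wkl$ & $\wkl$\\
\hline
$X$ arbitrary & follows from $\hb_X$, & equivalent & implies $\hb_X$,\\
& not conversely & to $\hb_X$ & not conversely\\
\hline
\end{tabular}
\end{center}

\section{Background}

We use the definitions and codings of~\cite{Simpson}, as does~\cite{Shafer}, and we recall only what is needed.

\subsection{Subsystems and $\omega$-models}

The system $\rca$ has $\Delta^0_1$ comprehension and $\Sigma^0_1$ induction. It proves $\Sigma^0_1$ bounding and bounded $\Sigma^0_1$ comprehension. Adding weak K\"onig's lemma gives $\wkl$, and adding arithmetical comprehension gives the stronger system $\aca$. The $\omega$-models of $\rca$ are the Turing ideals.

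\begin{Lemma}[$\rca$; {\cite[Lemmas~III.1.3 and~IV.4.4]{Simpson}}]\label{lem-ranges}
$\aca$ holds if and only if every injection $\Nb\to\Nb$ has a range. $\wkl$ holds if and only if, for any two injections with disjoint ranges, some set separates the ranges.
\end{Lemma}

\subsection{Compact spaces and continuous functions}

Throughout, $X$ is a compact complete separable metric space. It comes with a sequence $\la N_s:s\in\Nb\ra$ of finite lists of points such that every point is at distance less than $2^{-s}$ from a member of $N_s$. The statement $\hb_X$ says that every sequence of open sets covering $X$ has a finite subcover. A $\Sigma^0_1$ property of points that respects equality defines an open set~\cite[Lemma~II.5.7]{Simpson}.

A \emph{modulus} for a real-valued function $f$ is an $h\colon\Nb\to\Nb$ such that $d(x,y)<2^{-h(n)}$ implies $|f(x)-f(y)|<2^{-n}$. The statement $\tc_X$ says that every continuous function with a modulus on a closed subset of $X$ extends to a continuous function with a modulus on $X$. The statements $\ts_X$ and $\tcs_X$ are analogous. A sequence of non-negative reals $\delta_s$ \emph{vanishes effectively} if there is an $m\colon\Nb\to\Nb$ with $\delta_s\le2^{-n}$ for all $s\ge m(n)$.

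A code for $f$ enumerates pairs of balls $(B(a,r),B(b,q))$ such that $f$ maps the first into the closure of the second. If $C$ is the complement of $\bigcup_kB(a_k,r_k)$, then a code for a function defined on $C$ can be cut down to have domain exactly $C$: keep a pair only if $d(a,a_k)-r>r_k-q$ for all $k<1/q$. It therefore suffices to verify moduli on $C$. All our reversals apply the extension theorem to $1$-Lipschitz functions, which have the identity as a modulus.

\begin{Lemma}[$\rca$]\label{lem-code}
Let $\la y_k\ra$ and $\la b_k\ra$ be sequences of points and reals with $|b_j-b_k|\le d(y_j,y_k)$ for all $j,k$. Then there is a $1$-Lipschitz function $f$ on the separably closed set coded by $\la y_k\ra$ with $f(y_k)=b_k$.
\end{Lemma}

\begin{proof}
Enumerate $(B(a,r),B(b,q))$ when $d(a,y_k)+r+|b_k-b|<q$ for some $k$. The conditions on a code follow from the triangle inequality, and the domain of this code is the closure of $\la y_k\ra$.
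\end{proof}

The next lemma is the usual proof of the extension theorem in $\wkl$, carried out for one space.

\begin{Lemma}[$\rca$]\label{lem-forward}
$\hb_X$ implies $\tc_X$, and hence $\tcs_X$.
\end{Lemma}

\begin{proof}
Let $f$ be continuous on a closed set $C$. The complement of $C$ and the balls in the code for $f$ cover $X$, so $f$ is bounded. In $\rca$, bounded continuous functions on closed sets have continuous extensions~\cite[Theorem~II.7.5]{Simpson}. Let $F$ be one.

Given $n$, consider the balls $B(a,r)$ that the code for $F$ pairs with a ball of radius less than $2^{-n-1}$. The unions $\bigcup B(a,r-2^{1-m})$ over these balls increase with $m$ and cover $X$. By $\hb_X$, one of them contains $N_m$. This is a $\Sigma^0_1$ condition on $m$, so we can search for such an $m=H(n)$. Any two points at distance less than $2^{-m}$ lie in a common $B(a,r)$, so $H$ is a modulus for $F$.
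\end{proof}

\section{Reversing the strong Tietze extension theorem to Heine--Borel compactness}

Shafer's reversal assumes that $[0,1]$ has a cover with no finite subcover and copies this cover into infinitely many small intervals. An arbitrary space has no such self-similarity, so we must work with a single cover.

We approximate the uncovered part of $X$ by finite sets $P_s$. The main step shows that $\tc_X$ gives an effective bound on how much $P_s$ can shrink in one stage. This alone is not a contradiction, because the sets might shrink slowly, much as approximations to the nearly computable reals of~\cite{HJ} move slowly. We therefore distinguish two cases. If the sets $P_s$ break into small separated pieces, then slow shrinking lets us compute an uncovered point. If they do not, then there is room to code the range of an injection.

\begin{Definition}[$\rca$]
A \emph{phantom} in $X$ is a sequence $P=\la P_s:s\in\Nb\ra$ of non-empty finite lists of points such that
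\begin{itemize}
\item[(P1)] $d(y,P_s)<2^{-s}$ whenever $s<t$ and $y\in P_t$;
\item[(P2)] for every $z\in X$ there is an $s$ with $d(z,P_s)>2^{-s}$.
\end{itemize}
Its \emph{gaps} are the reals $\delta_s(P)=\max_{x\in P_s}d(x,P_{s+1})$.
\end{Definition}

By (P1),
\begin{equation}\label{eq-tail}
d(z,P_t)\ge d(z,P_s)-2^{-s}\qquad(t\ge s).
\end{equation}
Thus from any $z$ we can find a positive rational $\eta$ and a stage after which $d(z,P_t)\ge\eta$. In particular, no sequence of points $y_s\in P_s$ converges.

\begin{Lemma}[$\rca$]\label{lem-sieve}
Let $\la P_s\ra$ satisfy \textup{(P1)}, and let $\la u_k\ra$ be a sequence of $1$-Lipschitz functions on $X$. There are possibly empty sublists $Q_s\subseteq P_s$ satisfying \textup{(P1)} such that, for $x\in P_s$,
\[
(\forall k<s)\ u_k(x)\le4\cdot2^{-s}\quad\Longrightarrow\quad x\in Q_s\quad\Longrightarrow\quad(\forall k<s)\ u_k(x)\le6\cdot2^{-s}.
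\]
\end{Lemma}

\begin{proof}
Approximate each $u_k(x)$, $k<s$, by a rational to within $2^{-s}$, and keep $x$ if all the approximations are at most $5\cdot2^{-s}$. If $y\in Q_t$ and $s<t$, take $x\in P_s$ with $d(x,y)<2^{-s}$. For $k<s$ we have $u_k(x)\le6\cdot2^{-t}+2^{-s}\le4\cdot2^{-s}$, so $x\in Q_s$.
\end{proof}

\begin{Lemma}[$\rca$]\label{lem-phantom}
If $\hb_X$ fails, then there is a phantom in $X$.
\end{Lemma}

\begin{proof}
There is a cover by balls $B(a_k,r_k)$ with no finite subcover. Apply Lemma~\ref{lem-sieve} to the nets $N_s$ and the functions $u_k(x)=r_k-d(x,a_k)$. Some point lies outside the first $s$ balls, and any member of $N_s$ within $2^{-s}$ of it is in $Q_s$. So $Q_s$ is non-empty. Given $z$, take $k$ with $u_k(z)>0$ and $s>k$ with $7\cdot2^{-s}<u_k(z)$. Every $x\in Q_s$ has $d(z,x)\ge u_k(z)-u_k(x)>2^{-s}$.
\end{proof}

The next proof uses the ordering behind Ekeland's variational principle~\cite{Ekeland}. That principle is not available in $\rca$ (see~\cite{FSY}), but we need maximal elements only of finite sets.

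\begin{Lemma}[$\rca$]\label{lem-gaps}
If $\tc_X$ holds, then the gaps of every phantom in $X$ vanish effectively.
\end{Lemma}

\begin{proof}
Let $P$ be a phantom. List the pairs $(s,x)$ with $x\in P_s$ as $\la(s_i,x_i):i\in\Nb\ra$, with $s_i$ non-decreasing. Choose rationals $w_i\ge0$ such that
\[
d(x_i,P_{s_i+1})-2^{1-s_i}\ \le\ w_i\ \le\ \max\{0,\ d(x_i,P_{s_i+1})-2^{-s_i}\}.
\]
By \eqref{eq-tail},
\begin{equation}\label{eq-apart}
s_i<s_j\ \Longrightarrow\ d(x_i,x_j)\ge w_i.
\end{equation}
Hence $w_i\to0$. Otherwise \eqref{eq-apart} would give an infinite $\varepsilon$-separated sequence for some $\varepsilon>0$, contradicting the existence of finite nets. We must find a rate for this convergence.

Call $j$ \emph{maximal} if $w_k-w_j\le d(x_j,x_k)$ for all $k$. We claim that
\begin{equation}\label{eq-max}
\text{for every $i$ there is a maximal $j$ with $s_j\ge s_i$ and $d(x_i,x_j)\le w_j-w_i$.}
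\end{equation}
If $i$ is maximal, take $j=i$. Otherwise some $j$ satisfies the $\Sigma^0_1$ condition $d(x_i,x_j)<w_j-w_i$. Its weight $w_j$ is positive, and the indices of at least that weight are bounded. By bounded $\Sigma^0_1$ comprehension, we may take $j$ to have the greatest weight among all indices satisfying the condition. This $j$ is maximal by the triangle inequality. Also $s_j\ge s_i$, since otherwise \eqref{eq-apart} gives $d(x_i,x_j)\ge w_j$. This proves \eqref{eq-max}.

Put $L_i=1+2^{s_i}w_i$ and
\[
\varphi(z)=\max\Bigl\{0,\ \sup_i\bigl(w_i-L_i\,d(z,x_i)\bigr)\Bigr\}.
\]
The $i$th term is positive only if $d(z,x_i)<2^{-s_i}$. By \eqref{eq-tail}, on the open set $\{z:d(z,P_s)>2^{1-s}\}$ we may therefore omit all terms with $s_i\ge s$. These open sets cover $X$. Thus $\varphi$ is locally an explicitly given maximum of finitely many Lipschitz functions, and it has a code as a continuous function on $X$. Define the closed set
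\[
C=\{z:\forall i\ \ \varphi(z)\ge w_i-d(z,x_i)\}.
\]
Let $z,z'\in C$. Either $\varphi(z)=0\le\varphi(z')$, or for some $i$ we have
\[
\varphi(z)=w_i-L_i\,d(z,x_i)\le w_i-d(z',x_i)+d(z,z')\le\varphi(z')+d(z,z').
\]
So $\varphi$ is $1$-Lipschitz on $C$. If $j$ is maximal, then $w_i-d(x_j,x_i)\le w_j$ for all $i$, whence $\varphi(x_j)=w_j$ and $x_j\in C$.

By $\tc_X$, the restriction of $\varphi$ to $C$ has an extension $F$ with a modulus $H$. For $i$ and $j$ as in \eqref{eq-max}, we have $F(x_j)=w_j$ and $d(x_i,x_j)\le w_j$. As $s_j\ge s_i$ and the weights tend to $0$, uniform continuity gives $F(x_i)\to0$. Given $n$, we can therefore search for an $s>\max\{n,H(n)\}$ such that $|F(x)|<2^{-n}$ for all $x\in P_s$. By (P1), $|F(x_j)|<2^{1-n}$ whenever $s_j\ge s$. If $s_i\ge s$ and $j$ is as in \eqref{eq-max}, it follows that
\[
w_i\le w_j=F(x_j)<2^{1-n}.
\]
Hence $\delta_t(P)\le2^{1-n}+2^{1-t}\le2^{2-n}$ for all $t\ge s$.
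\end{proof}

We now prepare the case distinction. For $a\in X$ and a rational $c>0$, say that the sphere $(a,c)$ \emph{cuts $P$ at $s$} if $|d(a,x)-c|>2^{1-s}$ for all $x\in P_s$. This condition is $\Sigma^0_1$. By (P1), it implies
\begin{equation}\label{eq-margin}
|d(a,y)-c|>2^{-s}\qquad(t\ge s,\ y\in P_t),
\end{equation}
so the sphere also cuts $P$ at every later stage. Call $P$ \emph{disconnected} if, for all $a\in X$ and all rationals $0<p<q$, some sphere $(a,c)$ with $p<c<q$ cuts $P$ at some stage.

If $P$ is not disconnected, fix a counterexample $a,p,q$, and put $c_e=p+(q-p)2^{-e-1}$ and $\gamma_e=(q-p)2^{-e-2}$. Then
\begin{equation}\label{eq-slices}
|c_e-c_{e'}|\ge\gamma_e\ \text{ for }e\ne e',\qquad\text{and}\qquad\forall e\,\forall s\,(\exists x\in P_s)\ |d(a,x)-c_e|\le2^{1-s}.
\end{equation}

\begin{Theorem}[$\rca$]\label{thm-closed}
For every compact $X$, $\tc_X$ implies $\hb_X$.
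\end{Theorem}

\begin{proof}
Assume $\tc_X$ and $\neg\hb_X$, and let $P$ be a phantom.

Suppose first that $P$ is disconnected. Choose $y_s\in P_s$ recursively so that $d(y_s,y_{s+1})<\delta_s(P)+2^{-s}$. Given $n$, find a stage $s$ and, for each $a\in N_n$, a radius $c_a\in(2^{-n},2^{1-n})$ such that $(a,c_a)$ cuts $P$ at $s$. By Lemma~\ref{lem-gaps}, we can compute an $m\ge s$ with $d(y_t,y_{t+1})<2^{-s}$ for all $t\ge m$. Some $a\in N_n$ has $d(a,y_m)<c_a$. By \eqref{eq-margin} and $\Sigma^0_1$ induction, $d(a,y_t)<c_a$ for all $t\ge m$. Thus $d(y_t,y_{t'})<2^{2-n}$ for all $t,t'\ge m$. The sequence $\la y_t\ra$ is Cauchy with a rate, so it converges. This is a contradiction.

Suppose now that $P$ is not disconnected, and take $a$, $c_e$, and $\gamma_e$ as in \eqref{eq-slices}. We show that every injection $g$ has a range. Replacing $g$ by $g+1$, we may assume that $g$ omits $0$. Apply Lemma~\ref{lem-sieve} to $P$ and
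\[
u_k(x)=\gamma_{g(k)}-|d(a,x)-c_{g(k)}|
\]
to obtain $Q$. If $e\notin\{g(k):k<s\}$ and $x\in P_s$ satisfies $|d(a,x)-c_e|\le2^{1-s}$, then $u_k(x)\le2^{1-s}$ for all $k<s$, so $x\in Q_s$. Taking $e=0$ shows that each $Q_s$ is non-empty. Since (P2) passes to sublists, $Q$ is a phantom.

Taking $e=g(s)$ gives an $x\in Q_s$ with $u_s(x)\ge\gamma_{g(s)}-2\cdot2^{-s}$. On the other hand, $u_s(y)\le3\cdot2^{-s}$ for every $y\in Q_{s+1}$. Therefore
\[
\delta_s(Q)+5\cdot2^{-s}\ge\gamma_{g(s)}.
\]
The left side vanishes effectively by Lemma~\ref{lem-gaps}. So from $e$ we can compute a bound on any $s$ with $g(s)=e$, and the range of $g$ exists. We have derived $\aca$, hence $\wkl$, hence $\hb_X$. This is again a contradiction.
\end{proof}

\begin{Corollary}\label{cor-sep}
$\rca$ proves $\ts_X\to\hb_X$ for every compact $X$. The converse fails in $\rec$.
\end{Corollary}

\begin{proof}
Suppose that $\ts_X$ holds and that there are sequences of points $z_e$ and positive rationals $r_e$ with $d(z_e,z_{e'})\ge2r_e$ for $e\ne e'$. We derive $\wkl$ (compare~\cite[Theorem~6.14]{GS}). Given injections $g_0,g_1$ with disjoint ranges, assign the value $(-1)^ir_{g_i(s)}$ to $z_{g_i(s)}$. Lemma~\ref{lem-code} and $\ts_X$ give a continuous $F$ on $X$ with these values. The sign of a rational approximation to $F(z_e)$ with error less than $r_e$ defines a separating set.

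If $\hb_X$ fails, then such sequences exist. Take a phantom $P$, and choose $s_0<s_1<\cdots$, points $z_e\in P_{s_e}$, and rationals $\eta_e>0$ with $d(z_e,P_{s_{e+1}})>2^{-s_{e+1}}+\eta_e$. By \eqref{eq-tail}, we may take $r_e=\frac12\min_{j\le e}\eta_j$. As $\wkl$ implies $\hb_X$, the first assertion follows. Such sequences also exist in $\{0\}\cup\{2^{-e}:e\in\Nb\}$, which is Heine--Borel compact in $\rec$. This gives the second assertion.
\end{proof}

\section{Reversing the extension theorem for closed and separably closed sets}

The set $C$ in Lemma~\ref{lem-gaps} need not be separably closed, because maximality is only a $\Pi^0_1$ condition. We give two reversals that use $\tcs_X$ alone.

The first follows Shafer's strategy~\cite{Shafer}. One assumes $\neg\wkl$, codes each bit of a separating set near test points at every scale, and lets the modulus of the extension select the scale. We carry this out on a Cantor scheme like that of~\cite{GM}.

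\begin{Theorem}[$\rca$]\label{thm-perfect}
If $X$ has a non-empty separably closed subset without isolated points, then $\tcs_X$ implies $\wkl$.
\end{Theorem}

\begin{proof}
Put $r_0=1$. Level by level, choose points $p_\sigma$, for $\sigma\in2^{<\Nb}$, from the sequence coding the given subset, and choose positive rationals $r_n$, so that
\[
p_{\sigma0}=p_\sigma\quad\text{and}\quad8r_{n+1}<d(p_{\sigma1},p_\sigma)<r_n\qquad(|\sigma|=n).
\]
Then $d(p_\sigma,p_\tau)<2r_{|\sigma|}$ if $\tau$ extends $\sigma$. Also $d(p_\tau,p_{\tau'})>4r_{n+1}$ if $\tau$ and $\tau'$ first differ at position $n$.

Assume $\neg\wkl$. Let $T$ be an infinite binary tree with no path, and let $\lambda_s$ be its leftmost string of length $s$. Let $T^*$ be the tree of all strings $0^e$ and $0^e1\rho\rho'$ with $\rho,\rho'\in T$. Its only path is $0^\omega$. Indeed, given $\zeta\in2^\Nb$, only boundedly many initial segments $\rho$ of $\zeta$ are in $T$. For each of them, only boundedly many $\rho'\in T$ make $\rho\rho'$ an initial segment of $\zeta$. By $\Sigma^0_1$ bounding, $0^e1\zeta$ is not a path.

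Let $V_n$ be the open set of $z$ such that $d(z,p_\sigma)>2r_n$ for all $\sigma\in T^*$ of length $n$. If $z$ is in no $V_n$, then for each $n$ exactly one $\sigma_n\in T^*$ of length $n$ has $d(z,p_{\sigma_n})\le2r_n$. We find it by waiting until the other strings are excluded. Since $2r_{n+1}+r_n\le2r_n$, these strings form a path, and so $z=p_\emptyset$.

Let $g_0,g_1$ be injections with disjoint ranges. The set
\[
S=\{\emptyset\}\cup\{0^{g_i(s)}1\lambda_m\lambda_s:i<2\text{ and }m,s\in\Nb\}\subseteq T^*
\]
exists because $m$ and $s$ are bounded by the length of the string. Let $C$ be the separably closed set coded by $\la p_\tau:\tau\in S\ra$. It is also closed. Indeed, $V_n$ contains no $p_\tau$ with $\tau\in S$ and $|\tau|\ge n$, so
\[
z\notin C\iff\exists n\,\bigl(z\in V_n\ \wedge\ (\forall\tau\in S)(|\tau|<n\to d(z,p_\tau)>0)\bigr).
\]
Put $f(p_\emptyset)=0$. For $\tau=0^e1\lambda_m\lambda_s$ with $g_i(s)=e$, put $f(p_\tau)=(-1)^ir_{e+1}$. These values satisfy the hypothesis of Lemma~\ref{lem-code}. So $\tcs_X$ gives an extension $F$ with a modulus.

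Given $e$, use the modulus to find an $m$ such that $d(x,y)<2r_m$ implies $|F(x)-F(y)|<r_{e+1}/2$. Compute a rational $q_e$ with $|q_e-F(p_{0^e1\lambda_m})|<r_{e+1}/2$. If $g_i(s)=e$, then comparison with $p_{0^e1\lambda_m\lambda_s}$ gives $|q_e-(-1)^ir_{e+1}|<r_{e+1}$. Thus $\{e:q_e>0\}$ separates the ranges. By Lemma~\ref{lem-ranges}, this contradicts $\neg\wkl$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The implications are Lemma~\ref{lem-forward}, Theorem~\ref{thm-closed}, and Corollary~\ref{cor-sep}. For the last assertion, $\wkl$ proves $\ts_X$ by~\cite[Theorem~6.14]{GS}, and $\tcs_X$ implies $\wkl$ by Theorem~\ref{thm-perfect}.
\end{proof}

The second reversal holds in $\rec$ and needs no hypothesis on $X$. As in~\cite[Lemma~6.16]{GS}, we diagonalize against all recursive extensions. For this we need points that appear late and are far from all earlier points.

\begin{Lemma}\label{lem-new}
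The following holds in $\rec$. For every phantom $P$, there is a sequence of points $y_s\in\bigcup_{t\ge s}P_t$ such that $v_s=\min_{r<s}d(y_s,y_r)$, for $s\ge1$, does not vanish effectively.
\end{Lemma}

\begin{proof}
If $P$ is not disconnected, let $g$ be a recursive injection with non-recursive range. By \eqref{eq-slices}, we can find $y_s\in\bigcup_{t\ge s}P_t$ with $|d(a,y_s)-c_{g(s)}|<\gamma_{g(s)}/3$. Then $v_s\ge\gamma_{g(s)}/3$, so effective vanishing would compute the range of $g$.

If $P$ is disconnected, recursively list spheres $(a_j,c_j)$ that cut $P$ at stages $s_0<s_1<\cdots$, respectively. For each $n$ and $a\in N_n$, include a sphere with center $a$ and radius in $(2^{-n},2^{1-n})$. The \emph{address} of $y\in P_t$ is the binary string recording, for each $j$ with $s_j\le t$, whether $d(a_j,y)<c_j$. Addresses are computable by \eqref{eq-margin}. By (P1), each address at stage $t+1$ extends an address at stage $t$. Let $y_t\in P_t$ have the lexicographically least address. Then the first $m+1$ bits of this address are lexicographically non-decreasing for $t\ge s_m$.

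If these bits change at a stage $t>s_m$, then \eqref{eq-margin} gives $d(y_t,y_r)>2^{-s_m}$ for $s_m\le r<t$. By \eqref{eq-tail}, we can also compute an $\eta>0$ and a stage after which $d(y_t,y_r)\ge\eta$ for all $r<s_m$. So if $v_t$ vanished effectively, we could compute a stage after which these bits never change. For each $n$, we could then compute a stage after which $y_t$ stays in one ball of radius less than $2^{1-n}$. Thus $\la y_t\ra$ would converge in $\rec$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-models}(1)]
We work in $\rec$. This proof and that of Lemma~\ref{lem-new} relativize to any oracle. By Lemma~\ref{lem-forward}, it suffices to assume $\neg\hb_X$ and refute $\tcs_X$. Take a phantom $P$, and take $y_s$ and $v_s$ from Lemma~\ref{lem-new}. The separably closed set $C$ coded by $\la y_s\ra$ is closed, because
\[
z\notin C\iff\exists s\,\bigl(d(z,P_s)>2^{-s}\ \wedge\ (\forall r<s)\ d(z,y_r)>0\bigr).
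\]
Fix a recursive sequence of rationals $\tilde v_s$ with $v_s-2^{-s}\le\tilde v_s\le v_s$.

List all pairs $(F_i,H_i)$ of programs for a continuous function and a modulus. Say that $i$ has \emph{supplied precision $n$} once $H_i(n)$ has converged and $F_i$ has given $2^{-n}$-approximations at all points of $N_{H_i(n)}$. From these data and any point $y$ we can compute a rational $q$ which satisfies $|q-F_i(y)|<2^{1-n}$ if $F_i$ is total with modulus $H_i$.

Put $f_0=0$. At stage $s\ge1$, look for the least $i<s$ that has not yet acted and that, within $s$ steps, has supplied a precision $n<s$ with $\tilde v_s\ge2^{i+3-n}$. If there is none, let $f_s=f_{s-1}$. Otherwise $i$ \emph{acts}: compute $q$ for $y=y_s$, and let
\[
f_s(z)=f_{s-1}(z)\pm2^{-i-1}\min_{r<s}d(z,y_r).
\]
The two possible values at $y_s$ differ by at least $2^{3-n}$, so we can choose the sign to make $|f_s(y_s)-q|>2^{1-n}$.

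Each index acts at most once, so every $f_s$ is $1$-Lipschitz. Also $f_t(y_s)=f_s(y_s)$ for $t\ge s$. Lemma~\ref{lem-code} gives a $1$-Lipschitz $f$ on $C$ with $f(y_s)=f_s(y_s)$. Suppose that $F_i$ extends $f$ and has modulus $H_i$. Then $i$ never acts. So $v_s<2^{i+3-n}+2^{-s}$ at every stage $s>\max\{i,n\}$ at which smaller indices have finished acting and $i$ has supplied precision $n$. Thus $v_s$ vanishes effectively, a contradiction.
\end{proof}

\section{Separating the strong Tietze extension theorem from weak K\"onig's lemma}\label{sec-trees}

Both remaining examples come from trees. Give $2^\omega$ the metric $d(x,y)=2^{-k}$, where $k$ is the first position at which $x$ and $y$ differ. Let $T$ be an infinite binary tree with no path of the form $\eta0^\omega$. Let $L$ be the set of minimal strings outside $T$, which is infinite. Let $X_T$ be the completion of the set of points $x_\rho=\rho0^\omega$ for $\rho\in L$.

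In an $\omega$-model containing $T$, the points of $X_T$ are the $x_\rho$ and the paths of $T$ in the model. The point $x_\rho$ is isolated, being the only point that extends $\rho$. The space is compact: for each $\eta$ of length $s+1$, put into $N_s$ the point $x_\rho$ such that $\rho$ is an initial segment of $\eta0^\omega$. If the model has no path of $T$, then the cover by singletons shows that $\hb_{X_T}$ fails.

For the first example we use a very narrow tree. The idea of combining narrow trees with hyperimmune-free paths is taken from Binns and Kjos-Hanssen~\cite{BK}.

\begin{proof}[Proof of Theorem~\ref{thm-models}(2)]
Let $A$ be a hypersimple set. By Friedberg's splitting theorem (see~\cite{Soare}), $A$ is the disjoint union of recursively inseparable r.e.\ sets $A_0$ and $A_1$. Let $T$ be a recursive tree whose paths are the sets separating them, and let $X=X_T$. In $\rec$, $\hb_X$ fails, so $\tcs_X$ and $\tc_X$ fail by part~(1).

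By the relativized hyperimmune-free basis theorem~\cite{JS}, if $Z$ has hyperimmune-free degree, then every non-empty $\Pi^0_1(Z)$ class has a member $x$ such that $Z\oplus x$ has hyperimmune-free degree. Starting from $Z=\emptyset$, treat in turn every sequence of open sets recursive in some oracle constructed so far. If the sequence misses a path of $T$, join such a path to $Z$, keeping the degree hyperimmune-free. In the resulting ideal, every cover of $X$ covers all paths of $T$, including those outside the ideal, and so has a finite subcover. Thus the ideal satisfies $\hb_X$, $\tc_X$, and $\tcs_X$.

Suppose that the ideal contains a diagonally non-recursive function $\Psi^Z$, meaning that $\Psi^Z(e)\ne\Phi_e(e)$ for all $e$. Here $Z$ is a join of some number $k$ of paths and has hyperimmune-free degree. So there is a recursive $u$ such that $\Psi^Z(e)$ reads only the first $u(e)$ bits of each path. By the recursion theorem, there is a recursive family of indices $e(n,j)$, for $j<2^{kn}$, of programs that do the following.
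\begin{itemize}
\item Compute $\ell(n)=\max_{j'}u(e(n,j'))$.
\item Wait until all but at most $n$ numbers below $\ell(n)$ have entered $A_0\cup A_1$.
\item List the at most $2^{kn}$ remaining possibilities for the first $\ell(n)$ bits of $k$ paths, and output the value of $\Psi$ at $e(n,j)$ with the $j$th possibility as oracle.
\end{itemize}
As $A$ is hypersimple, the wait ends for some $n$. If $j$ numbers the correct possibility and $e=e(n,j)$, then $\Phi_e(e)=\Psi^Z(e)$. This is a contradiction.
\end{proof}

\section{Separating the strong Tietze extension theorem from Heine--Borel compactness}

We now prove Theorem~\ref{thm-models}(3), working in ordinary mathematics. Suppose that $T$ has no path in the model. Then membership of $x_\rho$ in a closed and separably closed set is decidable. An extension with a modulus must still commit to approximate values on a cylinder before it knows whether the cylinder meets the set. We let it read those values from coordinates of its argument $x_\rho$. The tree must then force these coordinates to be correct by the level at which the first point of the set appears. We first isolate this property and then construct a model that has it.

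\subsection{Meeting deadlines}

A \emph{stream} is a finite or infinite sequence whose entry at position $s$ is either a blank or a pair $(v,b)$ with $v<s$ and $b<2$, and in which no $v$ occurs in two pairs. If $(v,b)$ occurs, the stream \emph{sets $v$ to $b$}. An \emph{$R$-extension} of a finite stream is a finite extension, possibly trivial, whose new entries set only members of $R$.

Let $p$ be a partial function from $\omega^2$ to $\omega$. We say that $p$ gives $e$ the \emph{deadline} $t$ and the \emph{bit} $b<2$ if $p(e,t)=b$, while $p(e,t')$ is defined and at least $2$ for all $t'<t$. A number $m$ \emph{delivers $b$ by time $t$} in a stream $E$ if either $m=b$, or $m=v+2$ and $(v,b)$ occurs in $E$ before position $t$.

\begin{Theorem}\label{thm-ideal}
There are a Turing ideal $\mathcal M$ and an infinite stream $E\in\mathcal M$ such that:
\begin{itemize}
\item[(A)] for every $x\in2^\omega\cap\mathcal M$, the stream $E$ sets some $v$ to $1-x(v)$;
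\item[(B)] for every total $p\in\mathcal M$, there is a total $g\in\mathcal M$ such that, whenever $p$ gives $e$ the deadline $t$ and the bit $b$, the number $g(e)$ delivers $b$ by time $t$ in $E$.
\end{itemize}
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm-models}(3) from Theorem~\ref{thm-ideal}]
Let $T$ consist of the strings $\rho$ such that $\rho(v)=b$ whenever $(v,b)$ occurs in $E$ before position $|\rho|$. This is an infinite tree. By (A), it has no path in $\mathcal M$. So in $\mathcal M$ the space $X=X_T$ of Section~\ref{sec-trees} is compact, its only points are the $x_\rho$, and $\hb_X$ fails.

Work in $\mathcal M$. Let $C\subseteq X$ be closed and separably closed, and let $f$ be a function on $C$ with a modulus $h$. The set $L_C=\{\rho\in L:x_\rho\in C\}$ is $\Pi^0_1$ in the closed code. It is also $\Sigma^0_1$ in the separably closed code, since $x_\rho\in C$ exactly when some term of that code extends $\rho$. Hence $L_C\in\mathcal M$.

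The modulus shows that $f$ is bounded. So we can compute lengths $\ell(n)$, rationals $q_{n,\xi}$ indexed by $\xi\in2^{\ell(n)}$, and strings $\xi(n,\rho)\in2^{\ell(n)}$ for $\rho\in L_C$, such that
\[
|q_{n,\xi(n,\rho)}-f(x_\rho)|<2^{-n}.
\]
Suppose that $e=\la n,\eta,j\ra$, where $|\eta|=h(n)+1$ and $j<\ell(n)$. If $x_\rho$ extends $\eta$ for some $\rho\in L_C$ of length $t+1$, let $p(e,t)$ be the $j$th bit of $\xi(n,\rho)$ for the first such $\rho$. In all other cases let $p(e,t)=2$. Take $g$ from (B). For $x\in X$, define $G_n(x)=q_{n,\xi}$, where
\[
\xi(j)=\begin{cases}g(e)&\text{if }g(e)<2,\\x(g(e)-2)&\text{otherwise,}\end{cases}
\qquad e=\la n,x{\restriction}(h(n)+1),j\ra.
\]
We can compute from $n$ a bound on the coordinates of $x$ that $G_n$ reads.

Let $x=x_{\rho'}\in C$, and let $\eta=x{\restriction}(h(n)+1)$. All the numbers $\la n,\eta,j\ra$ have the same deadline $t<|\rho'|$, and their bits come from the same string $\rho$. Since $\rho'{\restriction}t\in T$, we have $x(v)=b$ for every pair $(v,b)$ occurring in $E$ before position $t$. Thus $G_n(x)=q_{n,\xi(n,\rho)}$. Both $x$ and $x_\rho$ extend $\eta$, so $|G_n(x)-f(x)|<2^{1-n}$.

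Let $D_n$ be $G_{n+1}-G_n$ truncated to the interval $[-2^{2-n},2^{2-n}]$, and put $F=G_0+\sum_nD_n$. The series converges uniformly at a known rate, so $F$ has a code and a modulus in $\mathcal M$. No truncation occurs on $C$, so $F$ extends $f$. Thus $\tcs_X$ holds in $\mathcal M$.
\end{proof}

\subsection{Systems of approximations}

As in other separations by iterated forcing, such as~\cite{LST}, we add solutions to one problem while keeping an instance of another unsolved. The difficulty is that the functions $p$ in (B) can read $E$. Setting a number in order to deliver a bit may therefore change that bit or its deadline. Our conditions retain the freedom to set numbers at arbitrarily late times, and we use finite games to make the effects of doing so predictable.

A map between finite sequences is \emph{monotone} if it preserves the initial segment relation.

\begin{Definition}
A \emph{system with $k$ oracles} assigns to each finite stream $\sigma$ a finite stream $E_\sigma$ and finite sequences of numbers $g^0_\sigma,\dots,g^{k-1}_\sigma,\nu_\sigma$. All of these are monotone in $\sigma$ and have length at least $|\sigma|$. Whenever $\sigma$ sets $i$ to $b$, the stream $E_\sigma$ must set $\nu_\sigma(i)$ to $b$.

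A \emph{simulation} assigns to each finite stream $\sigma$, monotonically, a finite stream $\pi(\sigma)$ longer than $\sigma$ and a sequence $\mu_\sigma$ of $|\sigma|$ numbers less than $|\pi(\sigma)|$. Whenever $\sigma$ sets $i$ to $b$, the stream $\pi(\sigma)$ must set $\mu_\sigma(i)$ to $b$.
\end{Definition}

Neither object is required to be computable. The \emph{pullback} of a system along a simulation assigns $E_{\pi(\sigma)}$, the $g^j_{\pi(\sigma)}$, and $\nu_{\pi(\sigma)}\circ\mu_\sigma$ to $\sigma$. It is again a system. Given a system and a Turing functional $\Psi$, write $\Psi[\sigma]$ for the partial function computed from the finite oracles $E_\sigma,g^0_\sigma,\dots,g^{k-1}_\sigma$.

\begin{Lemma}\label{lem-restrict}
For every finite stream $\alpha$ and infinite set $R$, there is a simulation in which every $\pi(\sigma)$ is an $R$-extension of $\alpha$.
\end{Lemma}

\begin{proof}
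List the members of $R$ that $\alpha$ does not set as $n_0<n_1<\cdots$, and let $\mu_\sigma(i)=n_i$. Let $\pi(\emptyset)$ be $\alpha$ followed by a blank. To pass from $\pi(\sigma)$ to $\pi(\sigma^\frown x)$, first append $(n_i,b)$ if $x=(i,b)$. Then append one or more blanks so that the length exceeds $n_{|\sigma|}$.
\end{proof}

\begin{Lemma}\label{lem-diag}
For every system and functional $\Psi$, there are a simulation and a number $v$ such that one of the following holds.
\begin{itemize}
\item[(a)] There is no $\sigma$ with $\Psi[\pi(\sigma)](v)\in\{0,1\}$.
\item[(b)] $\Psi[\pi(\emptyset)](v)=b<2$, and $E_{\pi(\emptyset)}$ sets $v$ to $1-b$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\alpha$ consist of one blank, let $v=\nu_\alpha(0)$, and let $R=\omega\setminus\{0\}$. If $\Psi[\beta](v)=b<2$ for some $R$-extension $\beta$ of $\alpha$, apply Lemma~\ref{lem-restrict} to $\beta^\frown(0,1-b)$ and $R$. Otherwise apply it to $\alpha$ and $R$.
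\end{proof}

To obtain (B), we build a simulation step by step. At each step we keep a plan for how to set the finitely many numbers $\mu_\sigma(i)$ that are still unset.

\begin{Definition}
A \emph{plan} $M$ consists of a finite stream, called its \emph{stem}, an infinite set $R$, called its \emph{reservoir}, a finite set $K$ of \emph{keys}, and a rule for answering calls. The sets $R$ and $K$ are disjoint, and the stem sets no member of either.

A \emph{run} starts from the stem and alternates the following two steps finitely many times, beginning and ending with a free step.
\begin{itemize}
\item A \emph{free step} replaces the current stream by any $R$-extension.
\item A \emph{call} is a pair $(n,b)$, where $b<2$ and $n\in K$ has not been called before. The rule, which may depend on the run so far, answers with a finite extension of the current stream that sets $n$ to $b$ and newly sets no other member of $R\cup K$.
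\end{itemize}
The last stream of a run is its \emph{outcome}. Let $O(M,\vec c\,)$ be the set of outcomes of runs whose sequence of calls is $\vec c$, and let $O(M)$ be the set of all outcomes. Write $M'\le M$ if the plans have the same keys and $O(M',\vec c\,)\subseteq O(M,\vec c\,)$ for all $\vec c$.
\end{Definition}

A plan has only finitely many possible sequences of calls. Its stem is an outcome, and every outcome extends the stem.

\begin{Lemma}\label{lem-game}
Let $M$ be a plan, let $\vec c$ be a sequence of calls, and let $Q$ be a set of finite streams closed under extension. There is an $M'\le M$ such that $O(M',\vec c\,)$ is contained in $Q$ or is disjoint from $Q$.
\end{Lemma}

\begin{proof}
Split the reservoir into infinite sets $R_{\mathrm I}$ and $R_{\mathrm{II}}$. Two players build a run of $M$ with calls $\vec c$. In each free step, player I makes an $R_{\mathrm I}$-extension, and then player II makes an $R_{\mathrm{II}}$-extension. Player II wins if the outcome is in $Q$. The game has finite length, so one of the players has a winning strategy. We build this strategy into $M'$.

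If I wins, give $M'$ the reservoir $R_{\mathrm{II}}$, and regard its free steps as moves of II. Its stem is the result of I's first move. As long as the calls, including the current one, form an initial segment of $\vec c$, it gives $M$'s answer followed by I's next move. Runs with calls $\vec c$ are then plays according to I's strategy, so their outcomes are outside $Q$.

If II wins, give $M'$ the reservoir $R_{\mathrm I}$, and regard its free steps as moves of I. As long as the calls, including the current one, form an initial segment of $\vec c$, it appends II's reply to the preceding free step and then gives $M$'s answer. To its answer to the last call of $\vec c$ it also appends II's reply to a trivial move of I. If $\vec c$ is empty, this last reply is appended to the stem instead. The resulting stream is in $Q$, and hence so is every outcome with calls $\vec c$.

In both cases $M'$ answers all other calls as $M$ does. Everything that $M'$ inserts can be absorbed into the free steps of a run of $M$, so $M'\le M$.
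\end{proof}

\begin{Lemma}\label{lem-deliver}
For every system and functional $\Psi$, there are a simulation and a monotone map $\sigma\mapsto g_\sigma\in\omega^{|\sigma|}$ such that one of the following holds.
\begin{itemize}
\item[(a)] For some $e$ and $t$, $\Psi[\pi(\sigma)](e,t)$ is undefined for all $\sigma$.
\item[(b)] Whenever $\Psi[\pi(\sigma)]$ gives $e<|\sigma|$ the deadline $t$ and the bit $b$, the number $g_\sigma(e)$ delivers $b$ by time $t$ in $E_{\pi(\sigma)}$.
\end{itemize}
\end{Lemma}

\begin{proof}
We may assume that
\begin{equation}\label{eq-total}
\text{for all $\alpha$, $e$, $t$ and all infinite $R$, some $R$-extension $\beta$ of $\alpha$ has $\Psi[\beta](e,t)$ defined,}
\end{equation}
since otherwise Lemma~\ref{lem-restrict} gives (a).

\smallskip
\noindent\emph{Claim.} For every plan $M$ and every $e$, there are $M''\le M$ and a number $m$ with the following property. If $\gamma\in O(M'')$ and $\Psi[\gamma]$ gives $e$ the deadline $t$ and the bit $b$, then $m$ delivers $b$ by time $t$ in $E_\gamma$.

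\smallskip
To prove the claim, let $Q_b$ be the set of $\gamma$ such that $\Psi[\gamma]$ gives $e$ some deadline and the bit $b$. The sets $Q_0$ and $Q_1$ are disjoint and closed under extension. Finitely many applications of Lemma~\ref{lem-game} give an $M'\le M$ such that each $O(M',\vec c\,)$ is either contained in some $Q_b$ or disjoint from both. In the first case we say that $\vec c$ has \emph{color} $b$. Every extension of a sequence of color $b$ has color $b$. If the empty sequence has color $b$, take $M''=M'$ and $m=b$.

Otherwise, partition the reservoir of $M'$ into a singleton $\{u\}$ and infinite sets $R_0$ and $R_1$. Add blanks to the stem to obtain a stream $\alpha$ of length greater than $u$. Let $m=\nu_\alpha(u)+2$. The plan $M''$ has stem $\alpha$ and reservoir $R_0$. It answers as $M'$ does, except at the call that first gives the sequence of calls a color, say $b$. At that call it does three things.
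\begin{itemize}
\item[(i)] It appends $(u,b)$, obtaining a stream $\beta$.
\item[(ii)] Using \eqref{eq-total} repeatedly, it passes to an $R_1$-extension $\beta'$ of $\beta$ such that $\Psi[\beta'](e,t)$ is defined for all $t<|E_\beta|$.
\item[(iii)] It gives the answer of $M'$, treating (i) and (ii) as part of the preceding free step.
\end{itemize}
Then $M''\le M'$. The stream $\beta'$ is an outcome of $M'$ for an uncolored sequence of calls, so all the values found in (ii) are at least $2$.

Now suppose that $\gamma\in O(M'')$ and that $\Psi[\gamma]$ gives $e$ the deadline $t$ and the bit $b$. The calls of a run producing $\gamma$ have color $b$, so this run performed (i) and (ii) with that $b$. Hence $t\ge|E_\beta|$, and $E_\beta$ sets $\nu_\alpha(u)$ to $b$. This proves the claim.

\smallskip
We define plans $M_\sigma$ by recursion on $\sigma$, and we let $\pi(\sigma)$ be the stem of $M_\sigma$. The keys of $M_\sigma$ will be the distinct numbers $\mu_\sigma(i)$ for those $i<|\sigma|$ that $\sigma$ does not set. The plan $M_\emptyset$ has one blank as its stem, reservoir $\omega$, and no keys. For $\tau=\sigma^\frown x$ and $e=|\sigma|$, obtain $M_\tau$ from $M_\sigma$ in three steps.
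\begin{itemize}
\item[(1)] If $x=(i,b)$, make a trivial free step and the call $(\mu_\sigma(i),b)$. Pass to the plan whose stem is the answer and whose runs are the continuations from that point. If $x$ is a blank, do nothing.
\item[(2)] Apply the claim to the current plan and $e$. Pass to $M''$, and put $g_\tau=g_\sigma{}^\frown m$.
\item[(3)] Move a number $n$ from the reservoir to the keys, and put $\mu_\tau=\mu_\sigma{}^\frown n$. Add one or more blanks to the stem so that its length exceeds $n$. Answer a call $(n,b)$ by appending $(n,b)$, and treat this as part of a free step when answering other calls.
\end{itemize}
No step adds outcomes, so $O(M_\tau)\subseteq O(M_\sigma)$. It follows that $(\pi,\mu)$ is a simulation. If $\tau'$ extends $\tau$, then $\pi(\tau')$ is an outcome of the plan obtained in step (2). Thus (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ideal}]
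List functionals $\Psi_k$ so that $\Psi_k$ uses only the oracles $E,g^0,\dots,g^{k-1}$, and so that every functional using finitely many of $E,g^0,g^1,\dots$ occurs at both an even and an odd index. Let $S_0$ be the system with no oracles in which $E_\sigma=\sigma$ and $\nu_\sigma(i)=i$ for $i<|\sigma|$.

Given $S_k$, apply Lemma~\ref{lem-diag} to $\Psi_k$ if $k$ is even, and apply Lemma~\ref{lem-deliver} if $k$ is odd. Let $S_{k+1}$ be the pullback along the resulting simulation $\pi_k$, with one more oracle $g^k_\sigma$. This oracle is $0^{|\sigma|}$ if $k$ is even, and it is the sequence $g_\sigma$ of Lemma~\ref{lem-deliver} if $k$ is odd.

For fixed $k$, the streams $\sigma_{k,m}=\pi_k\circ\cdots\circ\pi_{m-1}(\emptyset)$ increase with $m>k$ and have length at least $m-k$. Along them, the values of $S_k$ converge to an infinite stream $E$ and total functions $g^0,\dots,g^{k-1}$. These limits do not depend on $k$, because $\sigma_{k,m}=\pi_k(\sigma_{k+1,m})$. Let $\mathcal M$ be the ideal generated by $E,g^0,g^1,\dots$.

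Any finitely many convergent computations of $\Psi_k$ from these oracles appear in $\Psi_k[\pi_k(\sigma_{k+1,m})]$ for all large $m$. Every $x\in2^\omega\cap\mathcal M$ is computed by some $\Psi_k$ with $k$ even. For this $k$, alternative (a) of Lemma~\ref{lem-diag} is impossible, and alternative (b) gives (A). Every total $p\in\mathcal M$ is computed by some $\Psi_k$ with $k$ odd. For this $k$, alternative (a) of Lemma~\ref{lem-deliver} is impossible, and alternative (b) gives (B) with $g=g^k$.
\end{proof}

\end{document}
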